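\documentclass[12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\def\proof{\noindent{\emph{Proof:} }}
\def\endproof{\hspace*{\fill}~$\Box$\par\vskip3pt}
\def\E{\mathbb{E}}
\def\mC{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\CN{\mathcal{CN}}
\def\tr{\mathrm{tr}}

\begin{document}

\title{\huge Optimal Codebooks for Limited Feedback Beamforming with Large Antenna Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-50pt}

\begin{abstract}
This paper studies which codebook of $N$ beams is best for an $L$-antenna transmitter in Rayleigh fading. The standard design rule is Grassmannian line packing, but exact optima appear to be known only for $N\le L$ and for a few codebook sizes with $L=2$. For $N=L+1$ and every $L$ above an absolute constant, the regular simplex is proved to be the unique codebook that maximizes the average beamforming gain. It also uniquely maximizes the ergodic rate at every signal-to-noise ratio (SNR), and it uniquely minimizes the outage probability wherever its own outage probability is at least $N^{-0.03}$. The same theorem solves the noncoherent signal design problem for $L+1$ equal-energy signals in $L$ complex dimensions, for large $L$, at every SNR and for every circularly symmetric fading law. For $N>L$ with $N/L$ bounded, the largest average gain is shown to be $H_N-(1+o(1))(N-L)\ln^2N/(2NL)$, where $H_N$ is the harmonic number. Tight frames of small coherence attain this value, while random codebooks lose $N/(N-L)$ times as much. Finally, for every fixed $k\ge2$ and all large $L$, no Grassmannian packing of $L+k$ lines maximizes the average gain.
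\end{abstract}

\section{Introduction}\label{Section:Intro}
In this paper, we consider a multi-antenna link whose receiver picks the best beam from a fixed codebook and feeds its index back to the transmitter. The performance of the link is governed by the largest of $N$ correlated exponential random variables. Since the distribution of this maximum has no usable closed form, codebooks are usually designed by a substitute criterion, which makes the smallest angle between two beams as large as possible. We ask which codebook is actually optimal, and whether the substitute criterion finds it. For large arrays, we identify the optimal codebook in the first case where the beams cannot be orthogonal. We also determine the optimal loss when the codebook size is proportional to the array size, and show that the criterion already fails with two more beams than antennas.

\subsection{Prior Work and Motivation}
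The line packing criterion was introduced in \cite{Love,Mukkavilli}. It is derived from bounds on the average SNR and the outage probability in which the quantization cells are replaced by spherical caps. For $N$ proportional to $L$, the cap bound on the average gain is $\ln N+1+o(1)$. This exceeds even the gain $H_N=\ln N+0.577\ldots+o(1)$ of $N$ independent beams, so the bound cannot separate good codebooks from optimal ones. Random vector quantization (RVQ) is asymptotically optimal when the number of feedback bits grows linearly with $L$ \cite{Santipach}, but such results do not identify an optimal codebook. For two antennas, lines correspond to points on the ordinary sphere, and this has been used to construct and analyze codebooks \cite{Pitaval}.

The same optimization arose earlier in signal design for the phase-incoherent Gaussian channel. Without a constraint on the dimension, orthogonal signals were shown to be locally optimal in \cite{Scholtz}. Their global optimality follows from the Gaussian correlation inequality \cite{Royen}. The problem with more signals than dimensions was formulated by Schaffner in 1968, who solved it in two complex dimensions for $2$, $3$, $4$, $6$ and $12$ signals \cite{Schaffner}. We know of no solution that is valid at all SNRs for any $N>L\ge3$.

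The coherent counterpart with $L+1$ signals in $L$ real dimensions is the weak simplex conjecture. It was recently proved by Mulgund \cite{Mulgund1,Mulgund2} and strengthened in \cite{Jin}. These theorems concern the maximum of signed inner products, for which the simplex is best among \emph{all} correlation matrices. They do not apply to moduli. For moduli, the identity matrix is best, and the simplex can be optimal only because of the rank constraint, which is not convex.

More is known about criteria that involve only pairs of lines. The simplex meets the Welch bound \cite{Welch} and is therefore the best packing of $L+1$ lines. Tight frames minimize the sum of squared inner products \cite{Benedetto}. Packings of $L+k$ lines with $k$ fixed were studied by Bukh and Cox \cite{Bukh}. The beamforming gain, however, is not a sum over pairs. When $N$ is proportional to $L$, the caps that matter overlap in large groups, and these overlaps must be controlled.

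\subsection{Contributions and Organization}
Our main contributions are as follows. For $N=L+1$ and $L\ge L_0$, the regular simplex is proved to be the unique optimal codebook for a class of metrics that includes the average gain, the ergodic rate and the probability of correct noncoherent detection. The constant $L_0$ does not depend on the metric or on the SNR. Next, for $N>L$ with $N/L$ bounded, we find the smallest possible loss of average gain relative to $N$ independent beams, including its leading constant. The converse holds for every codebook. Last, Grassmannian packings of $L+k$ lines are shown to exceed this smallest loss by a constant factor, for each fixed $k\ge2$.

The proofs differentiate a Gaussian probability with respect to the covariance, a method that goes back to Plackett \cite{Plackett} and was applied to extremes by Berman \cite{Berman}. First-order comparisons of this kind are too coarse to single out one codebook. We therefore bound derivatives of high order, uniformly up to singular covariances, and combine these bounds with the symmetry of the simplex and with Royen's theorem \cite{Royen}.

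The results are for large arrays. The constant $L_0$ produced by the proof is far beyond practical array sizes, and we have not tried to reduce it. Small $L$ and very small outage probabilities are not settled here.

Section~\ref{Section:Sys} describes the model. Section~\ref{Section:Outage} develops estimates for the outage probability. The optimality of the simplex is the subject of Section~\ref{Section:Simplex}. Larger codebooks and Grassmannian packings are treated in Section~\ref{Section:Large}, and Section~\ref{Section:Conclusion} concludes.

\section{System Description}\label{Section:Sys}
A transmitter with $L$ antennas serves a single-antenna receiver over the channel $h\sim\CN(0,I_L)$. A \emph{codebook} is a list of $N$ unit vectors $w_1,\dots,w_N\in\mC^L$. Two codebooks are \emph{equivalent} if they differ by a unitary map and by a phase factor on each vector.

\subsection{Beam Selection and Performance Metrics}
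Let $X_i:=w_i^\dagger h$. The receiver selects the strongest beam, which yields the gain
\begin{equation}
\gamma:=\max_{1\le i\le N}|X_i|^2 .
\end{equation}
We study the outage probability $\Pr(\gamma\le t)$ and averages $\E[\varphi(\gamma)]$. A continuous function $\varphi$ on $[0,\infty)$ is an \emph{admissible metric} if it is continuously differentiable on $(0,\infty)$ and
\begin{equation}\label{Eq:Admissible}
\varphi'(t)>0,\qquad te^t\varphi'(t)\ \textrm{is nondecreasing},\qquad \int_0^\infty\varphi'(t)e^{-t}dt<\infty .
\end{equation}
The average gain, $\varphi(t)=t$, is admissible. So is the ergodic rate, $\varphi(t)=\ln(1+\mathsf{SNR}\cdot t)$, for every $\mathsf{SNR}>0$. The norm and the direction of $h$ are independent, so the mean quantization error $\E[1-\gamma/\|h\|^2]$ equals $1-\E[\gamma]/L$. Maximizing the average gain thus minimizes this error.

\subsection{Gram Matrices}
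The vector $X$ is $\CN(0,I+A)$, where $A_{ij}=w_i^\dagger w_j$ for $i\ne j$ and $A_{ii}=0$. Let $\cA$ be the convex set of all $N\times N$ Hermitian matrices $A$ with zero diagonal and $I+A\succeq0$. No rank constraint is imposed in $\cA$. For $A\in\cA$ and $X\sim\CN(0,I+A)$, define
\begin{equation}
F(A,t):=\Pr\left(|X_i|^2\le t\ \ \forall\ i\right),\qquad t>0.
\end{equation}
We write $\|A\|$ for the Frobenius norm and $\langle\cdot,\cdot\rangle$ for its inner product. We also write
\[
\mu(A):=\max_{i,j}|A_{ij}|,\qquad r_i:=\sum\nolimits_j|A_{ij}|^2,\qquad r(A):=\max_ir_i .
\]
A \emph{Grassmannian packing} is a codebook that minimizes the coherence $\mu$. For a codebook, $I+A$ has trace $N$ and rank at most $L$, which gives the Welch bound \cite{Welch}
\begin{equation}\label{Eq:Welch}
\|A\|^2\ge W:=\frac{N(N-L)}{L}.
\end{equation}
Codebooks that attain equality are \emph{tight frames}. For $N=L+1$, the \emph{regular simplex} is the tight frame whose matrix $A_0$ has all off-diagonal entries equal to $-1/L$.

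Throughout, $C$ and $c$ denote positive absolute constants whose values may change. From Section~\ref{Section:Derivative} on, and in all proofs, $N$ exceeds a sufficiently large absolute constant. We fix
\begin{equation}
\varepsilon:=10^{-7},\qquad \eta:=10^{-9},\qquad t_1:=(1-\varepsilon)\ln N,\qquad t_2:=15\ln N,
\end{equation}
and let $\cA_\eta:=\{A\in\cA:\mu(A)\le\eta\}$. This set is compact and convex, and $0$ is an interior point of it.

\section{Outage Probability for Correlated Beams}\label{Section:Outage}
In this section, we obtain three tools for estimating $F(A,t)$. The first removes large correlations. The second bounds the derivatives of $F$ when all correlations are small. The third approximates $F$ by a sum over pairs of beams.

\subsection{Removing Correlations}
Let $\Phi:=1-e^{-t}$, so that $F(0,t)=\Phi^N$. We use the Gaussian correlation inequality in the monotone form established by Royen's proof \cite{Royen,Latala}. Let $(Y_1,Y_2)$ be a centered real Gaussian vector whose cross-covariance block is multiplied by $\lambda\in[0,1]$. If $K_1$ and $K_2$ are closed, convex and symmetric about the origin, then $\Pr(Y_1\in K_1,Y_2\in K_2)$ is nondecreasing in $\lambda$.\footnote{The references treat rectangles. The general statement follows because such sets are countable intersections of symmetric slabs.}

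\begin{lemma}\label{Lem:GCI}
For $A\in\cA$, neither of the following operations increases $F(A,t)$:
\begin{enumerate}
\item multiplying $A$ by $\lambda\in[0,1]$;
\item partitioning the indices and setting all entries between different classes to zero.
\end{enumerate}
In particular, $F(A,t)\ge\Phi^N$.
\end{lemma}
\begin{proof}
For 1), multiply the covariances between $X_i$ and the other coordinates by $\sqrt\lambda$, for $i=1,\dots,N$ in turn. For 2), split off one class at a time.
\end{proof}

Thus orthonormal beams are optimal when $N\le L$. For two beams with correlation $z$, the Laguerre expansion of the bivariate gamma law \cite{Kibble} gives
\begin{equation}\label{Eq:Pair}
\Pr\left(|X_1|^2\le t,\,|X_2|^2\le t\right)=\Phi^2\left(1+\psi(|z|^2)\right),\qquad \psi(x):=\sum_{a\ge1}\ell_a^2x^a .
\end{equation}
Here $\ell_a:=\Phi^{-1}\int_0^t\mathsf{L}_a(x)e^{-x}dx$, and $\mathsf{L}_a$ is the Laguerre polynomial of degree $a$. We need the values
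\begin{equation}\label{Eq:Ell}
p:=\ell_1=te^{-t}/\Phi,\qquad \ell_2=p(1-t/2),\qquad \psi(1)=e^{-t}/\Phi .
\end{equation}
Note that $p\ge e^{-t}$. The total contribution of the pairs is denoted by $\Psi(A):=\sum_{i<j}\psi(|A_{ij}|^2)$.

\subsection{Derivatives with Respect to the Gram Matrix}\label{Section:Derivative}
Let $\chi$ be the indicator of the disc $\{|x|^2\le t\}$ in $\mC$. A \emph{product function} is a function $f(x)=\prod_{i=1}^Nf_i(x_i)$ in which every $f_i$ is one of $1$, $\chi$ and $1-\chi$, with at most three factors equal to $1-\chi$. Let $\chi_\tau$ be a smooth radially nonincreasing function that equals $1$ for $|x|\le\sqrt t$ and $0$ for $|x|\ge\sqrt t+\tau$. Replacing $\chi$ by $\chi_\tau$ in $f$ gives $f^\tau$. The Wirtinger derivatives in $x_i$ are $\partial_i$ and $\bar\partial_i$, and $\partial^\alpha$ denotes a product of $|\alpha|$ of them.

\begin{lemma}\label{Lem:Deriv}
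Fix $N$ and $t$. Along some sequence $\tau\to0$, for every product function $f$ and all $|\alpha|\le80$, the expectations $\E[\partial^\alpha f^\tau(X)]$ converge uniformly on $\cA_\eta$ to continuous functions $D_\alpha(A)$. We have $D_\emptyset=\E[f(X)]$, and along every segment in $\cA_\eta$
\begin{equation}\label{Eq:Interp}
\frac{d}{ds}D_\alpha(A+sB)=\sum_{i\ne j}B_{ij}\,D_{\alpha\partial_i\bar\partial_j}(A+sB),\qquad|\alpha|\le78 .
\end{equation}
Let $m$ be the number of distinct indices that occur in $\alpha$ or carry a factor $1-\chi$. Then
\begin{align}
|D_\alpha(A)|&\le Ce^{-(m-10^{-4})t}, && t\ge t_1,\label{Eq:DHigh}\\
|D_\alpha(A)|&\le e^{-2t}N^{2.01-m}, && t_1\le t\le t_2,\ m\ge2.\label{Eq:DMid}
\end{align}
If all factors of $f$ equal $\chi$, $\|A\|\le2$ and $r(A)\le N^{-0.1}$, then also
\begin{equation}\label{Eq:DLow}
|D_\alpha(A)|\le tN^{-20},\qquad 0<t\le t_1 .
\end{equation}
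\end{lemma}
\begin{proof}
See Appendix~\ref{App:Deriv}.
\end{proof}

By \eqref{Eq:DMid}, each additional beam involved in a derivative costs a factor of about $1/N$. The lemma covers singular $I+A$. This is essential, since every codebook with $N>L$ has a singular Gram matrix.

\subsection{Pairwise Approximation}
\begin{lemma}\label{Lem:Pairwise}
For $A\in\cA_\eta$ and $t_1\le t\le t_2$,
\begin{equation}\label{Eq:Pairwise}
\left|F(A,t)-\Phi^N\left(1+\Psi(A)\right)\right|\le e^{-2t}N^{-0.47}\sqrt{r(A)}\,\|A\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{App:Pairwise}.
\end{proof}

The leading term of $\Psi(A)$ is $p^2\|A\|^2/2$. The performance of a codebook is therefore determined to first order by $\|A\|^2$, and not by its coherence.

\section{Optimal Codebook with $L+1$ Beams}\label{Section:Simplex}
In this section, $N=L+1$. We measure the distance of a codebook from the simplex by its excess over the Welch bound,
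\begin{equation}
\Delta:=\|A\|^2-\|A_0\|^2=\|A\|^2-N/L\ge0,\qquad \bar\Delta:=\min(\Delta,1).
\end{equation}
Lemma~\ref{Lem:Pairwise} alone cannot prove exact optimality, because its error term does not vanish as $\Delta\to0$. We need error terms that are proportional to $\Delta$.

\subsection{Codebooks Close to the Simplex}
\begin{lemma}\label{Lem:Geometry}
Every codebook with $L+1$ beams is equivalent to one for which
\begin{equation}\label{Eq:Geometry}
\|A-A_0\|^2\le25N\Delta,\qquad r(A)\le2\Delta+8\sqrt\Delta+8/N .
\end{equation}
If $\Delta\le1$, then also $|\tr A^3-\tr A_0^3|\le4\Delta$.
\end{lemma}
\begin{proof}
See Appendix~\ref{App:Geometry}.
\end{proof}

In particular, $\Delta=0$ only for codebooks equivalent to the simplex. The next lemma turns a bound on a second derivative into an error of the required form.

\begin{lemma}\label{Lem:Symmetry}
Let $R$ be a real function on $\cA_\eta$ that is twice continuously differentiable up to the boundary, is invariant under permutations of the indices, and has $R'(0)=0$. Let $A\in\cA_\eta$ belong to a codebook that satisfies \eqref{Eq:Geometry}. Suppose that $|R''(\tilde A)[B,B]|\le M\|B\|^2$ for every direction $B$ and every $\tilde A$ in the triangle with vertices $0$, $A_0$ and $A$. Then
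\begin{equation}
|R(A)-R(A_0)|\le26MN\Delta .
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{App:Symmetry}.
\end{proof}

\subsection{Optimality of the Simplex}
The preceding lemmas give the following comparison, which holds for all codebooks and all thresholds.

\begin{proposition}\label{Prop:Compare}
Every codebook with $N=L+1$ beams satisfies
\begin{equation}\label{Eq:Compare}
F(A,t)-F(A_0,t)\ge
\begin{cases}
-\bar\Delta\,tN^{-10}, & 0<t<t_1,\\[2pt]
\bar\Delta\,e^{-2t}\left(\frac14\Phi^N-N^{-0.05}\right), & t\ge t_1 .
\end{cases}
\end{equation}
\end{proposition}
\begin{proof}
See Appendix~\ref{App:Compare}.
\end{proof}

The right side of \eqref{Eq:Compare} is negative only at thresholds that the gain rarely falls below. This leads to the main result of the paper.

\begin{theorem}\label{Theo:Simplex}
There is an absolute constant $L_0$ with the following property. Let $L\ge L_0$ and $N=L+1$. Let $\gamma_0$ be the gain of the regular simplex, and let $\gamma$ be the gain of any codebook that is not equivalent to it. Then
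\begin{enumerate}
\item $\E[\varphi(\gamma)]<\E[\varphi(\gamma_0)]$ for every admissible metric $\varphi$;
\item $\Pr(\gamma\le t)>\Pr(\gamma_0\le t)$ for every $t$ with $\Pr(\gamma_0\le t)\ge N^{-0.03}$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{App:Simplex}.
\end{proof}

\subsection{Noncoherent Signal Design}
Suppose that one of $N$ equally likely unit vectors $w_i\in\mC^L$ is sent and $y=gw_i+z$ is received, where $z\sim\CN(0,I_L)$. The scalar $g$ is independent of the message and the noise, and the receiver knows only its distribution. We assume that $g$ is circularly symmetric and not almost surely zero. A constant $|g|$ gives the phase-incoherent channel of \cite{Scholtz,Schaffner}, and a Gaussian $g$ gives Rayleigh block fading.

\begin{corollary}\label{Cor:Noncoherent}
For $L\ge L_0$, $N=L+1$ and every such distribution of $g$, the regular simplex is, up to equivalence, the only signal set with the smallest maximum-likelihood error probability.
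\end{corollary}
\begin{proof}
The likelihood ratio of message $i$ against noise alone is $\varphi(|w_i^\dagger y|^2)$, where
\[
\varphi(t)=\E\left[e^{-|g|^2}I_0(2|g|\sqrt t)\right]=\sum_{a\ge0}\frac{\E[e^{-|g|^2}|g|^{2a}]}{(a!)^2}\,t^a
\]
and $I_0$ is the modified Bessel function. Hence the probability of correct decoding is $\E[\varphi(\gamma)]/N$. The series has positive coefficients and $\int_0^\infty\varphi(t)e^{-t}dt=1$. So $\varphi$ is admissible, and Theorem~\ref{Theo:Simplex} applies.
\end{proof}

\section{Average Gain for Larger Codebooks}\label{Section:Large}
In this section, we fix $\rho>1$ and consider $L<N\le\rho L$. The terms $o(1)$ tend to zero as $L\to\infty$, uniformly in $N$ and in the codebook. Independent beams would have the average gain $H_N:=\sum_{n=1}^N1/n$. We define the \emph{loss} and its natural scale as
\begin{equation}\label{Eq:Loss}
\Lambda(A):=H_N-\E[\gamma]=\int_0^\infty\left(F(A,t)-\Phi^N\right)dt,\qquad \omega_N:=\frac{\ln^2N}{2N^2}.
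\end{equation}

\subsection{Minimum Loss}
\begin{proposition}\label{Prop:Incoherent}
A codebook with $\mu(A)\le N^{-0.4}$ has the loss $\Lambda(A)=(1+o(1))\,\omega_N\|A\|^2$.
\end{proposition}
\begin{proof}
See Appendix~\ref{App:Incoherent}.
\end{proof}

The next theorem shows that nothing is gained by allowing large correlations.

\begin{theorem}\label{Theo:Loss}
For $L<N\le\rho L$, the largest average gain over all codebooks is
\begin{equation}\label{Eq:MinLoss}
\max\E[\gamma]=H_N-(1+o(1))\,\frac{(N-L)\ln^2N}{2NL}.
\end{equation}
Tight frames with $\mu\le N^{-0.4}$ exist for all large $L$, and the average gain of each of them has the form \eqref{Eq:MinLoss}. Codebooks of independent isotropic vectors (RVQ) have the expected loss $(1+o(1))\ln^2N/(2L)$.
\end{theorem}
\begin{proof}
See Appendix~\ref{App:Loss}.
\end{proof}

For $N=2L$, RVQ loses asymptotically twice as much as the best codebook. For $N-L=o(L)$, the ratio of the two losses is unbounded.

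\subsection{Suboptimality of Grassmannian Packings}
For $N=L+1$, the Grassmannian packing is the simplex, so Theorem~\ref{Theo:Simplex} justifies the packing criterion for large arrays. With more beams, the smallest coherence and tightness can be incompatible.

\begin{theorem}\label{Theo:Grassmann}
For each fixed $k\ge2$, there is $c_k>0$ such that the following holds for all large $L$. The loss of every Grassmannian packing of $L+k$ lines in $\mC^L$ is at least $1+c_k$ times the minimum loss.
\end{theorem}
\begin{proof}
See Appendix~\ref{App:Grassmann}.
\end{proof}

\emph{Example $1$:} Let $N=L+2$ be a multiple of four. The equiangular packing of \cite{Bukh}, recalled in Appendix~\ref{App:Grassmann}, has $N\mu\to4/(1+\sqrt3)\approx1.46$ and $\|A\|^2\to16-8\sqrt3$. Two regular simplices of equal size in orthogonal subspaces have $N\mu\to2$ and $\|A\|^2\to2$. The second codebook is a much worse packing. By Proposition~\ref{Prop:Incoherent}, however, the loss of the first is larger, by the asymptotic factor $8-4\sqrt3\approx1.07$.

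\section{Conclusion}\label{Section:Conclusion}
For large arrays in Rayleigh fading, we have proved that the regular simplex is the unique optimal codebook with $L+1$ beams, and that it is the unique optimal noncoherent signal set of that size at every SNR. When the number of beams is proportional to the number of antennas, the minimum loss of average gain is set by the Welch bound on the sum of squared inner products. For a fixed surplus $k=N-L\ge1$ and large $L$, Grassmannian packings maximize the average gain exactly when $k=1$.

Several questions remain. The first is whether Theorem~\ref{Theo:Simplex} holds for every $L$. The second is whether the simplex stays optimal as the outage threshold tends to zero, where the pairwise approximation fails. The third is which codebooks are exactly optimal for $N\ge L+2$, since Theorem~\ref{Theo:Loss} does not distinguish between tight frames of small coherence.

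\appendix

\subsection{Proof for Lemma~\ref{Lem:Deriv}}\label{App:Deriv}
We first bound $\E[\partial^\alpha f^\tau(X)]$ for $|\alpha|\le82$, uniformly in $\tau\le1$ and $A\in\cA_\eta$. Let $G=I+A$. By Gershgorin's theorem, every principal submatrix of $G$ of size at most $85$ has its eigenvalues in $[1-\varepsilon,1+\varepsilon]$.

\emph{Removing repeated derivatives.} A \emph{term} is an expression
\begin{equation}\label{Eq:Term}
\E\Big[Q(X)\prod_{i\in J}\partial^{\alpha_i}f_i^\tau(X_i)\prod_{i\notin J}f_i^\tau(X_i)\Big],
\end{equation}
where $|\alpha_i|\ge1$ for $i\in J$, and $Q$ is a polynomial in the coordinates in $J$ and their conjugates. Its \emph{order} is $\sum_i|\alpha_i|$, and its \emph{excess} is the order minus $|J|$.

Suppose that the excess is positive, and choose $i\in J$ with $|\alpha_i|\ge2$. The term is then $\E[Q\,\partial_ig]$ or $\E[Q\,\bar\partial_ig]$, where $g$ is a product with the same set $J$ and with order smaller by one. The two cases are conjugate, so we treat the first. Gaussian integration by parts is valid for singular $G$. For each $a\in J$, it gives
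\begin{equation}\label{Eq:IBP}
\sum_{j\in J}G_{ja}\E[\partial_j(Qg)]=\E[\bar X_aQg]-\sum_{j\notin J}G_{ja}\E[Q\,\partial_jg].
\end{equation}
The inverse of this linear system has norm at most $2$. Solve it for $\E[\partial_i(Qg)]$ and subtract $\E[(\partial_iQ)g]$. This writes the original term as a combination, with bounded coefficients, of two kinds of terms:
\begin{itemize}
\item boundedly many terms with the same $J$, with order smaller by one, and with the degree of $Q$ larger by at most one;
\item one term for each $j\notin J$, with the set $J\cup\{j\}$ and the same order.
\end{itemize}
In both cases, the excess drops by one. After at most $82$ rounds, all terms have excess zero.

For such a term, let $V$ be the union of $J$ and the indices that carry $1-\chi$. Then $m\le|V|\le85$. For each $0\le l\le82$, there are at most $CN^l$ terms with $|V|=m+l$. Their polynomials have bounded degrees and coefficients.

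\emph{Bounding the terms.} The density of $X_V$ is at most $C\exp(-(1-\varepsilon)\sum_{v\in V}|x_v|^2)$. A first derivative of $\chi_\tau$ is supported on $\sqrt t\le|x|\le\sqrt t+\tau$, and its absolute integral is at most $2\pi(\sqrt t+1)$. The function $1-\chi_\tau$ is supported on $|x|\ge\sqrt t$. Bounding the factors outside $V$ by one, each term is at most $C(1+t)^Ce^{-(1-\varepsilon)|V|t}$. Therefore
\begin{equation}\label{Eq:Raw}
\left|\E[\partial^\alpha f^\tau(X)]\right|\le C(1+t)^Ce^{-(1-\varepsilon)mt}\left(1+Ne^{-(1-\varepsilon)t}\right)^{82}.
\end{equation}

\emph{Passing to the limit.} For the smooth function $f^\tau$, \eqref{Eq:Interp} is the Gaussian interpolation formula. Together with \eqref{Eq:Raw}, it shows that the expectations with $|\alpha|\le80$ are bounded and Lipschitz on $\cA_\eta$, uniformly in $\tau$. There are finitely many pairs $(f,\alpha)$. The Arzel\`a--Ascoli theorem thus gives a common sequence $\tau\to0$ along which all of them converge uniformly. The integrated form of \eqref{Eq:Interp} passes to the limit, and $D_\emptyset=\E[f(X)]$ by dominated convergence.

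For $t\ge t_1$, we have $Ne^{-(1-\varepsilon)t}\le e^{3\varepsilon t}$. Since $(85+3\cdot82)\varepsilon<10^{-4}$, \eqref{Eq:Raw} gives \eqref{Eq:DHigh}. For $t_1\le t\le t_2$, we have $e^{-(m-2)t}\le N^{2-m+83\varepsilon}$ and $e^{10^{-4}t}\le N^{0.0015}$. This gives \eqref{Eq:DMid}.

\emph{Low thresholds.} Assume the hypotheses of \eqref{Eq:DLow}, and consider one term of excess zero. Since $\|A\|^2\le4$, at least $N/2$ indices have $r_i\le8/N$. Choose a set $U$ of $\lceil N^{1-\varepsilon/4}\rceil$ such indices outside $V$. The submatrix of $A$ on $U\cup V$ has squared norm at most $8|U|/N+85N^{-0.1}\le\varepsilon^2/4$. Hence $X_{U\cup V}$ has the law of $\sqrt\sigma Z+Y$, where $\sigma=1-\varepsilon/2$, $Z$ is standard complex Gaussian, and $Y$ is independent of $Z$.

Condition on $Y$ and $Z_V$, which determine $X_V$. The coordinates in $U$ are then independent Gaussians of variance $\sigma$. Each lies in the disc $\{|x|^2\le t\}$ with probability at most $1-e^{-t/\sigma}$. For $t\le t_1$, we have $t/\sigma\le(1-\varepsilon/2)\ln N$. So, in the limit $\tau\to0$, keeping the factors in $U$ multiplies the bound on each term by
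\[
(1-e^{-t/\sigma})^{|U|}\le2t\left(1-N^{-1+\varepsilon/2}\right)^{|U|-1}\le2t\exp(-N^{\varepsilon/4}/2).
\]
The right side of \eqref{Eq:Raw} is at most $N^{83}$ for $t\le t_1$, and \eqref{Eq:DLow} follows.

\subsection{Proof for Lemma~\ref{Lem:Pairwise}}\label{App:Pairwise}
Write $D_{ij}$ for $D_{\partial_i\bar\partial_j}$ with $f=\prod_l\chi(x_l)$. By \eqref{Eq:Interp},
\begin{equation}\label{Eq:FirstOrder}
F(A,t)-\Phi^N=\int_0^1\sum_{i\ne j}A_{ij}D_{ij}(\lambda A)\,d\lambda .
\end{equation}
Fix $i$, $j$ and $\lambda$. For $s\in[-1,1]$, let $A(s)$ be $\lambda A$ with the entries between $\{i,j\}$ and the other indices multiplied by $s$. Changing the signs of $X_i$ and $X_j$ turns $A(s)$ into $A(-s)$ and leaves $\partial_i\bar\partial_jf^\tau$ unchanged. Hence $A(s)\in\cA_\eta$ by convexity, and $D_{ij}(A(s))$ is even in $s$.

The second derivative of $D_{ij}(A(s))$ is a sum over two further indices $l,l'\notin\{i,j\}$, with $m=3$ if $l=l'$ and $m=4$ otherwise. Put $b_l=|A_{il}|+|A_{jl}|$. By evenness, \eqref{Eq:DMid} and the Cauchy--Schwarz inequality,
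\begin{align}
|D_{ij}(\lambda A)-D_{ij}(A(0))|&\le Ce^{-2t}\Big[N^{-0.99}\sum_lb_l^2+N^{-1.99}\Big(\sum_lb_l\Big)^2\Big]\nonumber\\
&\le Ce^{-2t}N^{-0.99}(r_i+r_j).\label{Eq:Decouple}
\end{align}
Since $\sum_j|A_{ij}|\le\sqrt{Nr(A)}$, replacing $D_{ij}(\lambda A)$ by $D_{ij}(A(0))$ changes \eqref{Eq:FirstOrder} by at most $Ce^{-2t}N^{-0.49}\sqrt{r(A)}\|A\|^2$.

Under $A(0)$, the pair $(X_i,X_j)$ is independent of the other coordinates. So $D_{ij}(A(0))=d_{ij}(\lambda)F_{ij}(\lambda)$. Here $d_{ij}(\lambda)$ is $D_{\partial_i\bar\partial_j}$ for the product function $\chi(x_i)\chi(x_j)$, and $F_{ij}(\lambda)=\E[\prod_{l\ne i,j}\chi(X_l)]$, both evaluated at $\lambda A$. The first factor depends only on $\lambda A_{ij}$ and vanishes when this entry is zero. Thus \eqref{Eq:Interp} and \eqref{Eq:DMid} give
\begin{align*}
|d_{ij}(\lambda)|&\le2|A_{ij}|e^{-2t}N^{0.01},\\
|F_{ij}(\lambda)-\Phi^{N-2}|&\le e^{-2t}N^{0.01}\sum\nolimits_{a,b}|A_{ab}|\le N^{-0.489}\sqrt{r(A)} .
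\end{align*}
Replacing $F_{ij}(\lambda)$ by $\Phi^{N-2}$ therefore changes \eqref{Eq:FirstOrder} by at most $2e^{-2t}N^{-0.479}\sqrt{r(A)}\|A\|^2$. Finally, \eqref{Eq:Interp} and \eqref{Eq:Pair} give
\[
\int_0^1\left(A_{ij}d_{ij}(\lambda)+A_{ji}d_{ji}(\lambda)\right)d\lambda=\Phi^2\psi(|A_{ij}|^2).
\]
Summing over $i<j$ proves \eqref{Eq:Pairwise}.

\subsection{Proof for Lemma~\ref{Lem:Geometry}}\label{App:Geometry}
The matrix $G=I+A$ has a unit null vector $u$. After changing the phases of the beams, $u_i\ge0$ for all $i$. Let $B=G-\frac NL(I-uu^\dagger)$. Then $Bu=0$ and $\tr B=0$, so $B$ is orthogonal to $I-uu^\dagger$. It follows that $\|G\|^2=N^2/L+\|B\|^2$, and hence $\|B\|^2=\Delta$.

The diagonal entries are $B_{ii}=\frac NL(u_i^2-1/N)$, so $\sum_i(u_i^2-1/N)^2\le\Delta$. Let $v$ be the vector with all entries $N^{-1/2}$. Since $|u_i-v_i|\le\sqrt N\,|u_i^2-1/N|$, we have $\|u-v\|^2\le N\Delta$. Now
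\[
A-A_0=B-\tfrac NL(uu^\dagger-vv^\dagger),
\]
and $N/L\le2$. Thus $\|A-A_0\|\le\sqrt\Delta+4\sqrt{N\Delta}\le5\sqrt{N\Delta}$.

For $i\ne j$, we have $A_{ij}=B_{ij}-\frac NLu_iu_j$. Hence $r_i\le2\Delta+8u_i^2\le2\Delta+8(1/N+\sqrt\Delta)$.

Last, let $\beta_1,\dots,\beta_L$ be the eigenvalues of $B$ on $u^\perp$, so that $\sum_a\beta_a=0$ and $\sum_a\beta_a^2=\Delta$. The eigenvalues of $A$ are $-1$ and $1/L+\beta_a$. Therefore $\tr A^3-\tr A_0^3=3\Delta/L+\sum_a\beta_a^3$. Its modulus is at most $4\Delta$ when $\Delta\le1$.

\subsection{Proof for Lemma~\ref{Lem:Symmetry}}\label{App:Symmetry}
Let $E=A-A_0$. The linear functional $R'(A_0)$ is invariant under permutations. The average of $E$ over all permutations is Hermitian with equal off-diagonal entries. It is therefore a real multiple of $A_0$, namely $\langle A_0,E\rangle A_0/\|A_0\|^2$. Since $R'(0)=0$, we have $|R'(A_0)[A_0]|\le M\|A_0\|^2$. Consequently
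\[
|R'(A_0)[E]|\le M|\langle A_0,E\rangle|=\frac M2\left|\Delta-\|E\|^2\right|.
\]
Taylor's formula and \eqref{Eq:Geometry} now give $|R(A)-R(A_0)|\le M(\Delta/2+\|E\|^2)\le26MN\Delta$.

\subsection{Proof for Proposition~\ref{Prop:Compare}}\label{App:Compare}
Choose the phases as in Lemma~\ref{Lem:Geometry}, and abbreviate $F(A,t)$ as $F(A)$. Call the codebook \emph{near} if $\Delta<N^{-0.4}$, and \emph{far} otherwise. For a near codebook, \eqref{Eq:Geometry} and convexity show that every $\tilde A$ in the triangle with vertices $0$, $A_0$ and $A$ satisfies
\begin{equation}\label{Eq:Near}
\|\tilde A\|\le2,\qquad \mu(\tilde A)\le\sqrt{r(\tilde A)}\le CN^{-0.1}.
\end{equation}
In particular, every codebook with $\mu(A)>\eta$ is far.

We record two facts about the pair terms. First, the off-diagonal entries of $A_0$ have equal moduli. If $\tilde A\in\cA$ and $\|\tilde A\|\ge\|A_0\|$, Jensen's inequality gives $\sum_{i<j}|\tilde A_{ij}|^{2a}\ge\sum_{i<j}|(A_0)_{ij}|^{2a}$ for all $a\ge1$. Hence
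\begin{equation}\label{Eq:Jensen}
\Psi(\tilde A)-\Psi(A_0)\ge\frac{p^2}2\left(\|\tilde A\|^2-\|A_0\|^2\right).
\end{equation}
This also holds if the series $\psi$ is truncated after any positive number of terms. Second, put $S=\sum_{a\ge2}\ell_a^2\eta^{2a}$. For $t\ge t_1$, we have
\begin{equation}\label{Eq:BigEntry}
\psi(\eta^2)\ge S\ge\eta^4p^2(t/2-1)^2\ge4p^2,\qquad \Psi(A_0)=\frac{NL}2\psi(L^{-2})\le p^2+\frac S4 .
\end{equation}
The last inequality uses $\frac{NL}2(L\eta)^{-2a}\le\frac14$ for $a\ge2$.

\emph{1) Thresholds $t<t_1$.} For a far codebook, \eqref{Eq:DLow} gives
\[
F(A)-F(A_0)\ge-F(A_0)\ge-tN^{-20}\ge-\bar\Delta tN^{-10}.
\]
For a near codebook, apply Lemma~\ref{Lem:Symmetry} to $R=F$. We have $F'(0)=0$ by circular symmetry. By \eqref{Eq:DLow}, \eqref{Eq:Near} and $(\sum_{i,j}|B_{ij}|)^2\le N^2\|B\|^2$, we can take $M=tN^{-18}$. This proves the first line of \eqref{Eq:Compare}.

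\emph{2) Thresholds $t>t_2$.} Let $n$ be the number of indices with $|X_i|^2>t$. Then
\[
1\{n=0\}=1-n+\binom n2-\binom{n-1}2 1\{n\ge1\}.
\]
The last term counts the triples of such indices that contain the smallest one. Taking expectations and using \eqref{Eq:Pair}, we obtain
\begin{equation}\label{Eq:InclExcl}
F(A)=1-Ne^{-t}+\binom N2e^{-2t}+\Phi^2\Psi(A)-R(A),
\end{equation}
where, with $\chi_i=\chi(X_i)$,
\[
R(A)=\sum_{i<j<l}\E\Big[(1-\chi_i)(1-\chi_j)(1-\chi_l)\prod_{a<i}\chi_a\Big]\ge0 .
\]
By \eqref{Eq:InclExcl}, $R$ is invariant under permutations and $R'(0)=0$.

Suppose that $\mu(A)\le\eta$. Every summand of $R$ has $m\ge3$. By \eqref{Eq:DHigh}, Lemma~\ref{Lem:Symmetry} applies with $M=CN^5e^{-2.5t}$. Since $N^6e^{-t/2}\le N^{-1.5}$, \eqref{Eq:Jensen} gives
\[
F(A)-F(A_0)\ge\left(\tfrac12\Phi^2p^2-CN^{-1.5}e^{-2t}\right)\Delta\ge\tfrac14e^{-2t}\Delta .
\]
Suppose instead that $\mu(A)>\eta$. Keeping only one pair with $|A_{ij}|>\eta$, Lemma~\ref{Lem:GCI} and \eqref{Eq:Pair} give
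\begin{equation}\label{Eq:OnePair}
F(A)\ge\Phi^N\left(1+\psi(\eta^2)\right).
\end{equation}
Comparing \eqref{Eq:InclExcl} at $A_0$ and at $0$ gives $F(A_0)\le\Phi^N+\Psi(A_0)+R(0)$, where $R(0)\le N^3e^{-3t}$. Since $\Phi^N\ge3/4$, \eqref{Eq:BigEntry} yields
\[
F(A)-F(A_0)\ge\tfrac12S-p^2-N^3e^{-3t}\ge\tfrac14e^{-2t}.
\]
In both cases, \eqref{Eq:Compare} holds.

\emph{3) Thresholds $t_1\le t\le t_2$, far codebooks.} For matrices in $\cA_\eta$ with squared norm at most $3$, the error in Lemma~\ref{Lem:Pairwise} is at most $6e^{-2t}N^{-0.47}$. If $\mu(A)\le\eta$, choose $\lambda\in(0,1]$ such that $\|\lambda A\|^2=\|A_0\|^2+\bar\Delta$, which is at most $3$. Lemmas~\ref{Lem:GCI} and~\ref{Lem:Pairwise} and \eqref{Eq:Jensen} give
\begin{equation}\label{Eq:Far}
F(A)-F(A_0)\ge\tfrac12\Phi^Np^2\bar\Delta-12e^{-2t}N^{-0.47}.
\end{equation}
If $\mu(A)>\eta$, use \eqref{Eq:OnePair}, which holds for all $t$, and apply Lemma~\ref{Lem:Pairwise} to $A_0$. Since $\psi(\eta^2)-\Psi(A_0)\ge2p^2$ by \eqref{Eq:BigEntry}, we again obtain \eqref{Eq:Far}. As $\bar\Delta\ge N^{-0.4}$, \eqref{Eq:Far} implies \eqref{Eq:Compare}.

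\emph{4) Thresholds $t_1\le t\le t_2$, near codebooks.} By \eqref{Eq:Interp}, for $q\le40$,
\begin{equation}\label{Eq:Graph}
F^{(q)}(\tilde A)[B_1,\dots,B_q]=\sum_{i_1\ne j_1,\dots,i_q\ne j_q}D_{\partial_{i_1}\bar\partial_{j_1}\cdots\partial_{i_q}\bar\partial_{j_q}}(\tilde A)\prod_{e=1}^q(B_e)_{i_ej_e}.
\end{equation}
View the pairs $(i_e,j_e)$ as the edges of a directed multigraph without loops or isolated vertices, and group the summands by the shape of this graph. The number of shapes is an absolute constant. For a shape with $m$ vertices, the coefficients are at most $e^{-2t}N^{2.01-m}$ in modulus, by \eqref{Eq:DMid}. Let $\Sigma$ denote the sum of $\prod_e|(B_e)_{i_ej_e}|$ over all $N^m$ labelings of its vertices.

At $\tilde A=0$, the coefficients factor over the vertices. By circular symmetry, they vanish unless the graph is \emph{balanced}, which means that every vertex has equal in-degree and out-degree. Consider the Taylor polynomial $T$ of $F$ at $0$ of degree $39$. By \eqref{Eq:Pair}, its two-vertex graphs sum to $\Phi^N\tilde\Psi$, where $\tilde\Psi$ is $\Psi$ with the series truncated at $a=19$. A vertex with one incoming and one outgoing edge contributes the factor $\int_0^t(x-1)e^{-x}dx=-p\Phi$. So the directed triangles sum to $-\frac13\Phi^Np^3\,\tr\tilde A^3$. Define $R$ by
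\begin{equation}\label{Eq:Split}
F(\tilde A)=\Phi^N\left(1+\tilde\Psi(\tilde A)-\tfrac13p^3\,\tr\tilde A^3\right)+R(\tilde A).
\end{equation}
Then $R$ is invariant under permutations and $R'(0)=0$. It has three parts, and we bound the second derivative of each at a point $\tilde A$ that satisfies \eqref{Eq:Near}. In each resulting graph, two edges carry the direction $B$ and all others carry $\tilde A$.

\begin{itemize}
\item \emph{Graphs of $T$ with $m\ge4$.} A balanced graph splits into edge-disjoint directed cycles, each of length at least two, which cover all vertices. The sum over the labelings of one cycle is the trace of a product of entrywise absolute values. It is at most the product of the Frobenius norms on that cycle. The sum $\Sigma$ is at most the product of these sums, so $\Sigma\le C\|B\|^2$. These graphs contribute at most $Ce^{-2t}N^{-1.99}\|B\|^2$.

\item \emph{Graphs of $T$ with $m=3$ and $q\ge4$.} Such a graph splits into at least two cycles, so some cycle has at most one edge carrying $B$. This cycle shares a vertex with another cycle, because each cycle contains at least two of the three vertices. Fix the labels on the other cycles. The remaining sum over the chosen cycle is at most a diagonal entry, at the shared vertex, of the product of its entrywise absolute values. This entry is bounded by a row norm of the first matrix, times a column norm of the last, times the Frobenius norm of the middle matrix if there is one. The first or the last matrix is $\tilde A$. Summing over the other cycles as before gives $\Sigma\le C\sqrt{r(\tilde A)}\|B\|^2$. By \eqref{Eq:Near}, these graphs contribute at most $Ce^{-2t}N^{-1.09}\|B\|^2$.

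\item \emph{The remainder $F-T$.} By Taylor's formula for $s\mapsto F''(s\tilde A)[B,B]$, its second derivative is bounded by $\sup_{0\le s\le1}|F^{(40)}(s\tilde A)[\tilde A,\dots,\tilde A,B,B]|$. For shapes with $m\ge7$, the Cauchy--Schwarz inequality gives $\Sigma\le N^{m/2}\prod_e\|B_e\|\le CN^{m/2}\|B\|^2$. For shapes with $m\le6$, we use $\Sigma\le N^m\mu(\tilde A)^{38}\|B\|^2\le CN^{m-3.8}\|B\|^2$. The total contribution is at most $Ce^{-2t}N^{-1.49}\|B\|^2$.
\end{itemize}

Lemma~\ref{Lem:Symmetry} thus applies with $M=Ce^{-2t}N^{-1.09}$, and $|R(A)-R(A_0)|\le Ce^{-2t}N^{-0.09}\Delta$. By \eqref{Eq:DMid}, $\Phi^Np^3\le e^{-2t}N^{-0.99}$. Inserting \eqref{Eq:Jensen} and the trace bound of Lemma~\ref{Lem:Geometry} into \eqref{Eq:Split}, we obtain
\[
F(A)-F(A_0)\ge\left(\tfrac12\Phi^Np^2-Ce^{-2t}N^{-0.09}\right)\Delta .
\]
This implies \eqref{Eq:Compare} and completes the proof.

\subsection{Proof for Theorem~\ref{Theo:Simplex}}\label{App:Simplex}
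By Lemma~\ref{Lem:Geometry}, $\bar\Delta>0$. For an admissible metric, both expectations are finite because $\Pr(\gamma>t)\le Ne^{-t}$, and
\begin{equation}\label{Eq:Integral}
\E[\varphi(\gamma_0)]-\E[\varphi(\gamma)]=\int_0^\infty\varphi'(t)\left(F(A,t)-F(A_0,t)\right)dt .
\end{equation}
Let $t_0=\ln N$ and $b=\varphi'(t_0)$. By \eqref{Eq:Admissible}, $\varphi'(t)\le bt_0Ne^{-t}/t$ for $t\le t_0$, and $\varphi'(t)\ge b/6$ on $[t_0,t_0+1]$. Apply Proposition~\ref{Prop:Compare} on three intervals.
\begin{itemize}
\item The interval $(0,t_1)$ contributes at least $-b\bar\Delta t_0N^{-9}$.
\item On $[t_1,t_0]$, we have $\varphi'\le2bN^\varepsilon$ and $e^{-2t}\le N^{-2+2\varepsilon}$. This interval contributes at least $-2b\bar\Delta t_0N^{-2.05+3\varepsilon}$.
\item For $t\ge t_0$, we have $\Phi^N\ge1/4$, so the integrand is positive. The part $[t_0,t_0+1]$ contributes at least $cb\bar\Delta N^{-2}$.
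\end{itemize}
The sum is positive once $N$ exceeds an absolute constant. This proves the first claim.

Now let $F(A_0,t)\ge N^{-0.03}$. Then $t>t_1$ by \eqref{Eq:DLow}. If $t\le t_2$, then \eqref{Eq:FirstOrder} and \eqref{Eq:DMid} give $|F(A_0,t)-\Phi^N|\le e^{-2t}N^{1.01}\le N^{-0.9}$, so $\Phi^N\ge N^{-0.03}/2$. If $t>t_2$, then $\Phi^N\ge3/4$. In both cases, the right side of \eqref{Eq:Compare} is positive. This proves the second claim.

\subsection{Proof for Proposition~\ref{Prop:Incoherent}}\label{App:Incoherent}
The function $N(N-1)e^{-2t}\Phi^{N-2}$ is the density of the second largest of $N$ independent unit exponentials. This variable has mean $H_N-1$ and variance less than one, so its ratio to $\ln N$ tends to one in mean square. Hence
\begin{equation}\label{Eq:Scale}
\frac12\int_{t_1}^{t_2}\Phi^Np^2\,dt=(1+o(1))\,\omega_N .
\end{equation}
Let $\mu=\mu(A)\le N^{-0.4}$. Then $r(A)\le N^{0.2}$, and $\|A\|^2\ge1$ by \eqref{Eq:Welch}. For $t\ge t_1$ and $0\le x\le\mu^2$, \eqref{Eq:Ell} gives
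\[
0\le\psi(x)-p^2x\le x\left(p^2t^2\mu^2+2e^{-t}\mu^4\right).
\]
The error in Lemma~\ref{Lem:Pairwise} is at most $N^{-2.36}\|A\|^2$. So the part of \eqref{Eq:Loss} over $[t_1,t_2]$ equals $(1+o(1))\omega_N\|A\|^2$.

The integrand in \eqref{Eq:Loss} is nonnegative. For $t>t_2$, it is at most $Ne^{-t}$. For $t<t_1$, it is at most $F(A,t_1)$, and Lemma~\ref{Lem:Pairwise} bounds this by $N^2\exp(-N^\varepsilon)+N^{-2.36}\|A\|^2$. Both ranges contribute $o(\omega_N)\|A\|^2$.

\subsection{Proof for Theorem~\ref{Theo:Loss}}\label{App:Loss}
Let $k=N-L$, so that $k\le W\le\rho k$. We must show that the minimum loss is $(1+o(1))\omega_NW$.

\emph{Converse.} Since $\Psi(\tilde A)\ge p^2\|\tilde A\|^2/2$, Lemma~\ref{Lem:Pairwise} and \eqref{Eq:Scale} give
\begin{equation}\label{Eq:Lower}
\Lambda(\tilde A)\ge(1-o(1))\,\omega_N\|\tilde A\|^2\qquad\textrm{if }\tilde A\in\cA_\eta\textrm{ and }r(\tilde A)\le N^{0.9}.
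\end{equation}
We reduce an arbitrary codebook to this case by the operations of Lemma~\ref{Lem:GCI}, which do not increase $\Lambda$. To \emph{delete} an index means to set its row and column to zero. If $o(k)$ indices are deleted, then \eqref{Eq:Welch}, applied to the remaining beams, shows that the squared norm is still at least $(1-o(1))W$.

Take a maximal family of disjoint pairs with $|A_{ij}|>\eta$, and let $\nu$ be its size. By Lemma~\ref{Lem:GCI} and \eqref{Eq:Pair}, $F(A,t)\ge\Phi^N(1+\psi(\eta^2))^\nu\ge\Phi^N(1+\nu\ell_2^2\eta^4)$. With \eqref{Eq:Ell} and \eqref{Eq:Scale}, this gives
\begin{equation}\label{Eq:Matching}
\Lambda(A)\ge c\,\nu\,\omega_N\ln^2N .
\end{equation}
If $\nu\ge k/\ln N$, this exceeds $\omega_NW$ for large $L$. Otherwise, delete the $2\nu=o(k)$ paired indices. By maximality, the resulting matrix $A'$ lies in $\cA_\eta$. There are two cases.
\begin{itemize}
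\item If $\|A'\|^2\ge N^{0.1}W$, apply \eqref{Eq:Lower} to $N^{-0.05}A'$. This matrix has $r\le N^{0.9}$ and squared norm at least $W$.
\item If $\|A'\|^2<N^{0.1}W$, at most $N^{-0.8}W=o(k)$ rows of $A'$ have $r_i>N^{0.9}$. Delete these indices as well, and apply \eqref{Eq:Lower}.
\end{itemize}
In both cases, $\Lambda(A)\ge(1-o(1))\omega_NW$.

\emph{Achievability.} Choose $L$ rows of the $N\times N$ Fourier matrix uniformly at random, and normalize the columns. The columns form a tight frame. Each $A_{ij}$ with $i\ne j$ is the mean of $L$ samples, drawn without replacement from $N$ unimodular numbers that sum to zero. For such sampling from a zero-mean population in $[-1,1]$, the sample mean exceeds $x$ in modulus with probability at most $2e^{-Lx^2/2}$ \cite{Hoeffding}. Applying this to the real and imaginary parts gives
\[
\Pr\left(\mu(A)>N^{-0.4}\right)\le4N^2\exp(-LN^{-0.8}/4)\to0 .
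\]
So the required tight frames exist. By Proposition~\ref{Prop:Incoherent}, every tight frame with $\mu\le N^{-0.4}$ has the loss $(1+o(1))\omega_NW$.

\emph{Random codebooks.} For independent isotropic beams, $\Pr(|A_{ij}|^2>x)=(1-x)^{L-1}$. Hence $\E\|A\|^2=N(N-1)/L$, and $\Pr(\mu(A)>N^{-0.4})\le N^2\exp(-(L-1)N^{-0.8})$. This event is negligible, since $0\le\Lambda\le H_N$ and $\|A\|^2\le N^2$ always hold. Proposition~\ref{Prop:Incoherent} gives the stated expected loss.

\subsection{Proof for Theorem~\ref{Theo:Grassmann}}\label{App:Grassmann}
Let $N=L+k$ with $k\ge2$ fixed. The proof has three steps.

\emph{1) Grassmannian packings have $N\mu\le k-\frac12+o(1)$.} We use a construction from \cite{Bukh}. Four equiangular unit vectors in $\mC^2$, given by a regular tetrahedron on the Bloch sphere, form a tight frame with Gram matrix $I+K/\sqrt3$. The matrix $K$ has zero diagonal, unimodular off-diagonal entries, and eigenvalues $\pm\sqrt3$, each of multiplicity two. For $n$ divisible by four, let $\mathbf{1}$ be the all-ones vector of length $n/4$, and put
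\[
Z=(I_4+K)\otimes\mathbf{1}\mathbf{1}^T-I_n,\qquad \zeta=\frac{(1+\sqrt3)n}4-1 .
\]
The matrix $Z$ has zero diagonal and unimodular off-diagonal entries. Its largest eigenvalue is $\zeta$, with multiplicity two. So $I-Z/\zeta$ is the Gram matrix of $n$ unit vectors in $\mC^{n-2}$, and its coherence $1/\zeta$ is less than $1.5/n$ for large $n$.

Take one such block with $n=1.5N/(k-\frac12)-O(1)$ vectors, and $k-2$ regular simplices with $N/(k-\frac12)-O(1)$ vectors each. Place them in mutually orthogonal subspaces, and add $O(1)$ orthonormal vectors to reach $N$ vectors in total. The result spans $N-k=L$ dimensions and has $N\mu\le k-\frac12+o(1)$.

\emph{2) Such packings are not nearly tight.} We claim that there is $\delta_k\in(0,1]$ such that every Grassmannian packing has $\|A\|^2\ge k+\delta_k$ for large $L$. Otherwise, by \eqref{Eq:Welch}, $\|A\|^2\to k$ along a sequence of packings with $L\to\infty$. Let $\Pi$ be the orthogonal projection onto a $k$-dimensional subspace of the kernel of $I+A$. Then $A\Pi=-\Pi$, so
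\[
\|A+\Pi\|^2=\|A\|^2-k\to0,\qquad \Pi\preceq A^2 .
\]
The second relation gives $|\Pi_{ij}|\le\max_i\Pi_{ii}\le N\mu^2\le k^2/N$. Thus the arrays $N\Pi_{ij}$ and $-NA_{ij}$ are uniformly bounded, and their mean square difference over all pairs $(i,j)$ tends to zero. For every fixed integer $a\ge1$, it follows that
\begin{equation}\label{Eq:MomentUp}
N^{-2}\sum_{i,j}|N\Pi_{ij}|^{2a}\le\left(k-\tfrac12\right)^{2a}+o(1).
\end{equation}
On the other hand, $\Pi$ is the Gram matrix of $N$ vectors in $\mC^k$. The entrywise power $(\Pi_{ij}^a)$ is the Gram matrix of their $a$th tensor powers, so its rank is at most $\binom{a+k-1}{k-1}$. By Jensen's inequality, its trace is at least $N(k/N)^a$. As in \cite{Welch}, the squared Frobenius norm is at least the squared trace divided by the rank. Hence
\[
N^{-2}\sum_{i,j}|N\Pi_{ij}|^{2a}\ge k^{2a}\Big/\binom{a+k-1}{k-1}.
\]
The binomial coefficient grows polynomially in $a$, so this contradicts \eqref{Eq:MomentUp} for a large fixed $a$. The claim follows.

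\emph{3) Comparing the losses.} By Step 1, Proposition~\ref{Prop:Incoherent} applies to every Grassmannian packing. By Step 2, the loss of such a packing is at least $(1-o(1))(k+\delta_k)\omega_N$. By Theorem~\ref{Theo:Loss}, the minimum loss is $(1+o(1))k\,\omega_N$. The theorem holds with $c_k=\delta_k/(2k)$.

\end{document}
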